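\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand\zz{\mathbb{Z}}
\newcommand\qq{\mathbb{Q}}
\newcommand\rr{\mathbb{R}}
\newcommand\cc{\mathbb{C}}
\newcommand\GG{\mathbf{G}}
\newcommand\PP{\mathcal{P}}
\newcommand\one{\mathbf{1}}
\newcommand\abar{\underline{a}}
\newcommand\SL{\mathrm{SL}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Res}{Res}
\allowdisplaybreaks

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large Geometric families of multiple elliptic Gamma functions\\
and the solutions of their modular equation}

\bigskip
\textbf{Abstract:}
\end{center}
Morain proved that the geometric multiple elliptic Gamma functions of a lattice of rank $n$ satisfy an $n$-term modular relation and are equivariant under $\SL_n(\zz)$. We strengthen this theorem to a characterisation, for every $n\geq3$. Consider holomorphic families of meromorphic functions which are periodic and satisfy a single instance of the modular relation, with an arbitrary non-vanishing holomorphic defect. We prove that, up to constants and factors coming from rank two, they are finite products of torsion translates of multiple elliptic Gamma functions and of complex powers of their torsion values. No growth condition is imposed and the zeros and poles are not prescribed. The main step is the solution of the additive equation in every weight $k\geq0$ and at every level, where no new cusp forms appear beyond rank two. As an application we determine, up to factors of lower order, all geometric families with the modular property.

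\tableofcontents

\section{Introduction}

We study the functional equation which plays for $\SL_n(\zz)$ the role of Jacobi's inversion formula, and we ask which functions satisfy it. Write $e(z)=e^{2i\pi z}$. For $n=2$ the equation says that
$$\theta\Big(\frac{w}{\omega_1};\frac{\omega_2}{\omega_1}\Big)\,\theta\Big(\frac{w}{\omega_2};\frac{\omega_1}{\omega_2}\Big)$$
is the exponential of a rational function. This is far from characterising $\theta$. The two factors may be multiplied by $e^{h}$ and $e^{-h}$ for any holomorphic modular function $h$ of $\omega_2/\omega_1$, and every cusp form solves the additive version of the equation. We shall see that higher rank brings no further freedom of this kind.

The analogue of $\theta$ for $n=3$ is the elliptic Gamma function, whose modular properties were found by Felder and Varchenko \cite{FV}. Both belong to Nishizawa's hierarchy \cite{Nis}, defined for $\Im\tau_i>0$ by
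$$G_r(z;\tau_0,\dots,\tau_r)=\prod_{m_0,\dots,m_r\geq0}\Big(1-e\big(-z+\textstyle\sum(m_i+1)\tau_i\big)\Big)\Big(1-e\big(z+\sum m_i\tau_i\big)\Big)^{(-1)^r}$$
and extended to $\tau_i\in\cc-\rr$ by $G_r(z;\dots,-\tau_i,\dots)=G_r(z+\tau_i;\dots,\tau_i,\dots)^{-1}$. Thus $\theta=G_0$. For $x=(\omega_1,\dots,\omega_n)$ put
$$\GG_j(w,x)=G_{n-2}\Big(\frac{w}{\omega_j};\Big(\frac{\omega_i}{\omega_j}\Big)_{i\neq j}\Big),\qquad \Omega_j=\{x\mid\omega_j\neq0,\ \omega_i/\omega_j\notin\rr\text{ for }i\neq j\}.$$
Narukawa \cite[Theorem 7]{Nar} proved that on $\cc\times\Omega$, where $\Omega=\bigcap_j\Omega_j$,
\begin{equation}\label{nar}
\prod_{j=1}^n\GG_j(w,x)=e\big(-B_{n,n}(w,x)/n!\big),
\end{equation}
where $\omega_1\cdots\omega_nB_{n,n}$ is a multiple Bernoulli polynomial.

Morain \cite{M1}, following Felder, Henriques, Rossi and Zhu \cite{FHRZ} for $n=3$, gave this identity a geometric form. Let $L$ be an oriented lattice of rank $n$, let $V=L\otimes\qq$, and let $\abar=(a_1,\dots,a_{n-1})$ be independent primitive linear forms on $L$. Let $\gamma\in L$ be the primitive positive multiple of $\det(a_1,\dots,a_{n-1},\cdot)$. Choose a positive dual family, that is, $\alpha_i\in L$ with $a_i(\alpha_i)>0$ and $a_l(\alpha_i)=0$ for $l\neq i$. For $v\in V/L$ and $x\in\mathrm{Hom}(L,\cc)$ set
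$$G_{\abar}(v)(w,x)=\prod_\delta G_{n-2}\Big(\frac{w+x(\delta)}{x(\gamma)};\tau_1,\dots,\tau_{n-1}\Big),\qquad\tau_i=\frac{x(\alpha_i)}{x(\gamma)},$$
where $\delta\in(v+L)/\zz\gamma$ satisfies $0\leq a_i(\delta)<a_i(\alpha_i)$ for all $i$. By \cite[Theorem 1]{M1} this family is $\SL_n(\zz)$-equivariant, and for independent $a_1,\dots,a_n$ it has the modular property
\begin{equation}\label{mod}
\prod_{j=1}^nG_{a_1,\dots,\widehat{a_j},\dots,a_n}(v)^{(-1)^{j+1}}=e\big(B_{n,a_1,\dots,a_n}(v)\big)
\end{equation}
with a Bernoulli rational function as defect. In \cite[Theorem 2]{M2} this is extended to most dependent families, and in \cite{BCG,M3} these functions are evaluated to produce conjectural units. These results exhibit solutions of (\ref{mod}) and leave open whether there are others.

Fix $a_1,\dots,a_n$, with primitive positive dual family $\alpha_1,\dots,\alpha_n$. We use this basis to identify $V$ with $\qq^n$, so that $\omega_j=x(\alpha_j)$ and $x(v)=\sum v_j\omega_j$. Call $\{\omega_i/\omega_j\in\rr\}$ the \emph{wall} $(i,j)$, and let $\Omega'$ be the set of points of $(\cc^\times)^n$ lying on at most one wall. A function on $\Omega_j$ or $\cc\times\Omega_j$ is \emph{$N$-periodic} if it is invariant under $\omega_i\mapsto\omega_i+N\omega_j$ for all $i\neq j$, and \emph{periodic} if this holds for some integer $N\geq1$. Periodicity is equivariance under a subgroup of finite index of the unipotent group fixing the $a_i$, $i\neq j$.

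A \emph{solution} is a tuple $F=(F_1,\dots,F_n)$, with $F_j$ meromorphic on $\cc\times\Omega_j$, such that:
\begin{itemize}
\item[(a)] $F_j$ is homogeneous of degree $0$, periodic, and invariant under $w\mapsto w+\omega_j$;
\item[(b)] the divisor of $F_j$ is \emph{horizontal}: the zeros and poles contain no line $\cc\times\{x\}$;
\item[(c)] $d\log(F_1\cdots F_n)$ extends to a holomorphic form on $\cc\times\Omega'$.
\end{itemize}
Condition (b) says that $F_j$ is a holomorphic family of non-zero meromorphic functions of $w$. Condition (c) holds whenever $F_1\cdots F_n=e(B)$ with $B$ holomorphic on $\cc\times(\cc^\times)^n$. So the factors of (\ref{mod}) form a solution. A solution is \emph{binary} if, for some $i\neq j$, its entries other than $F_i,F_j$ equal $1$ and $F_i,F_j$ extend, with horizontal divisors, to $\cc\times\{\omega_i/\omega_j\notin\rr\}$. Binary solutions belong to the rank two theory of modular and theta functions.

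Let $K$ be the set of rational points of the cube $[0,1]^n$, and let $K_0$ be $K$ without its vertices. For $v\in K_0$ the function $\GG_j(x(v),x)$ has a periodic holomorphic logarithm, which we use to define its complex powers. Our main result is the following.

\begin{theorem}\label{main}
Let $n\geq3$. A tuple $F$ is a solution if and only if
$$F_j(w,x)=C_j\,\Theta_j(w,x)\prod_{v\in\qq^n}\GG_j(w+x(v),x)^{m_v}\prod_{v\in K_0}\GG_j(x(v),x)^{\lambda_v}\qquad(1\leq j\leq n),$$
where the $m_v\in\zz$ and $\lambda_v\in\cc$ are almost all zero, $C_j$ is locally constant with values in $\cc^\times$, and $\Theta$ is a finite product of binary solutions.
\end{theorem}

In particular the Bernoulli functions are forced: the defect of any solution is, up to constants and binary defects, the exponential of a linear combination of functions $B_{n,n}(w+x(v),x)$ and $B_{n,n}(x(v),x)$.

The core of the proof concerns the additive equation. An \emph{additive solution of weight $k$} is a tuple $f=(f_1,\dots,f_n)$, with $f_j$ holomorphic on $\Omega_j$, periodic and homogeneous of degree $-k$, such that $d(f_1+\dots+f_n)$ extends holomorphically to $\Omega'$. It is \emph{binary} if its entries vanish apart from two, $f_i$ and $f_j$, which extend holomorphically to $\{\omega_i/\omega_j\notin\rr\}$. For $v\in K$ define tuples $E_{k,v}$ by
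$$\log\GG_j(w+x(v),x)=\varepsilon_{v,j}\log(w/\omega_j)+\sum_{k\geq0}E_{k,v,j}(x)\,w^k,$$
where $\varepsilon_{v,j}$ is the order of vanishing at $w=0$. Put $K_k=K$ for $k>0$.

\begin{theorem}\label{add}
Let $n\geq3$ and let $k\geq0$ be an integer. The space of additive solutions of weight $k$ is spanned by the $E_{k,v}$ with $v\in K_k$, the binary solutions and, if $k=0$, the locally constant tuples.
\end{theorem}

At level one we obtain a dimension formula and a characterisation of $G_{n-2}$.

\begin{corollary}\label{cor}
Let $n\geq3$.
\begin{itemize}
\item[(i)] Modulo binary solutions, locally constant tuples and solutions in fewer variables, the $1$-periodic additive solutions of weight $k\geq0$ form a space of dimension $1$ if $k>0$ and $k\equiv n\bmod2$, and of dimension $0$ otherwise.
\item[(ii)] A $1$-periodic solution with the same divisors as $(\GG_1,\dots,\GG_n)$ equals it up to binary solutions and locally constant factors.
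\end{itemize}
\end{corollary}

Finally we return to whole families. A function attached to $\abar$ is \emph{of lower order} if it is the product of a locally constant function and of functions $H_1,\dots,H_{n-1}$, where $H_i$ extends across the wall $\tau_i\in\rr$. By this we mean that $H_i$ is meromorphic on $\cc\times\{x(\gamma)\neq0,\ \tau_l\notin\rr\text{ for }l\neq i\}$. Functions $G_r$ with $r<n-2$ give examples.

\begin{theorem}\label{fam}
Let $n\geq3$. Let $(F_{\abar})$ be a family such that the functions $F_{a_1,\dots,\widehat{a_j},\dots,a_n}^{(-1)^{j+1}}$ form a solution for all independent primitive $a_1,\dots,a_n$. Then there are finitely supported functions $m:V/L\to\zz$ and $\lambda:V/L-\{0\}\to\cc$ such that, for every $\abar$,
$$F_{\abar}(w,x)=H_{\abar}(w,x)\prod_{v}G_{\abar}(v)(w,x)^{m(v)}\prod_{v\neq0}G_{\abar}(v)(0,x)^{\lambda(v)}$$
with $H_{\abar}$ of lower order. The function $m$ is unique.
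\end{theorem}

Thus, up to factors of lower order, Morain's families account for all families with the modular property, and equivariance under a congruence subgroup is a consequence of that property and periodicity.

The closest earlier converse we know is due to Felder and Varchenko \cite[Proposition 2.1]{FV2}. It treats $n=3$, level one and even weight, assumes antisymmetry, a power series expansion at the cusp and a second three-term relation, and shows that the solutions are differences of modular forms. For $n=3$ the $E_{k,0}$ are essentially the elliptic zeta values of that paper. Our passage from periodic functions to hyperfunctions is modelled on the rank two theory of period functions \cite{Bru,LZ}. The hyperfunctions which occur are of the type of the mirabolic Eisenstein distributions of \cite{MS}, and Theorem \ref{add} may be compared with the uniqueness of small automorphic representations \cite{KS}. We use no results from these works. We do not classify meromorphic tuples for which (b) fails.

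In section \ref{s2} we compute the Fourier coefficients of the $E_{k,v}$. Section \ref{s3} proves Theorem \ref{add}. In section \ref{s4} we determine the possible divisors and prove Theorem \ref{main} and Corollary \ref{cor}. Section \ref{s5} proves Theorem \ref{fam}. Throughout, $n\geq3$.

\section{Multiple elliptic Gamma functions and their Taylor coefficients}\label{s2}

\subsection{The $G_r$ functions}

Besides (\ref{nar}) we use the following facts, collected in \cite[\S2.1]{M1}. The function $G_r$ is $1$-periodic in each argument, $G_r(-z;-\underline\tau)=G_r(z;\underline\tau)^{-1}$, and
\begin{align}
G_r(z+\tau_l;\underline\tau)&=G_{r-1}(z;\tau_0,\dots,\widehat{\tau_l},\dots,\tau_r)\,G_r(z;\underline\tau)\qquad(r\geq1),\label{diff}\\
G_r(z;\underline\tau)&=\prod_{t=0}^{M-1}G_r(z+t\tau_l;\tau_0,\dots,M\tau_l,\dots,\tau_r)\qquad(M\geq1).\label{dist}
\end{align}

\subsection{Fourier coefficients}

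Let $f_j$ be holomorphic, homogeneous and $N$-periodic on $\Omega_j$. In the chart $\omega_j=1$, the components of $\Omega_j$ are the \emph{chambers} on which the $\Im\omega_i$ have given signs $\sigma\in\{\pm1\}^{n-1}$. On a chamber, $f_j$ has a Fourier series with coefficients $c_j^\sigma(\nu)$, $\nu\in N^{-1}\zz^{n-1}$. We extend these by zero to $\qq^{n-1}$ and put
$$c_j(\nu)=\sum_\sigma[\sigma]\,c_j^\sigma(\nu),\qquad[\sigma]=\prod_i\sigma_i.$$

Let $\mathcal S(\qq^d)$ be the complex span of the indicator functions of cosets of lattices of rank $d$ in $\qq^d$. The Fourier transform
$$\widehat g(p)=\lim_{R\to\infty}\frac1R\sum_{0\leq y<R}g(y)e(yp)$$
is a bijection of $\mathcal S(\qq)$. It sends $\one_{v+\zz}$ to $e(vp)\one_\zz(p)$ and $g(\cdot/d)$ to $|d|^{-1}\widehat g(dp)$. For $\mu\in\qq^{n-2}-\{0\}$ we write $\widehat c_1(\cdot,\mu)$ and $\widehat c_2(\cdot,\mu)$ for the transforms of $c_1(\cdot,\mu)$ and $c_2(\cdot,\mu)$. For $\varphi\in\mathcal S(\qq^n)$, let $\widetilde\varphi$ be its transform in the first two variables, and set
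$$\kappa(d)=\sign(d)^nd^{k-2},\qquad I(\varphi)(p,\mu)=\sum_{d\in\qq^\times}\kappa(d)\,\widetilde\varphi(d,dp,\mu/d).$$
The sum is finite, and a change of variable gives
\begin{equation}\label{scale}
I(\varphi(t\,\cdot))=t^kI(\varphi)\qquad(t\in\qq_{>0}).
\end{equation}

\begin{lemma}\label{eis}
For $v\in K$ and $k\geq0$, the function $E_{k,v,1}$ is periodic, and its coefficients satisfy
$$\widehat c_1=(-1)^{n-1}\frac{(2i\pi)^k}{k!}\,I(\one_{v+\zz^n}).$$
If $v\in K_k$ then $E_{k,v}$ is an additive solution of weight $k$.
\end{lemma}

\begin{proof}
Take $\omega_1=1$. Expanding the logarithm of each factor of the product gives, on every chamber,
$$\log\GG_1(w+x(v),x)=(-1)^{n-1}\sum_{d\in\zz-\{0\}}\frac{e(d(w+v_1))}{d}\prod_{i\geq2}\frac{e(dv_i\omega_i)}{1-e(d\omega_i)},$$
where each fraction is expanded as a convergent geometric series. Terms free of the $\omega_i$ occur only if $v_2,\dots,v_n\in\{0,1\}$, and their sum stands for $\pm\log(1-e(\pm(w+v_1)))$. The other terms converge absolutely for small $w$. Hence the $E_{k,v,1}$ are periodic, and $\varepsilon_{v,1}$ is locally constant and vanishes unless $v$ is a vertex. We also read off that
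\begin{equation}\label{eps}
\varepsilon_{0,1}=\pm(-1)^n\text{ on the chamber }\pm(1,\dots,1),\qquad\varepsilon_{0,1}=0\text{ on the others.}
\end{equation}
The two expansions of the $i$-th fraction, weighted by $\sigma_i$, add up to $\sign(d)\sum_{y\in v_i+\zz}e(dy\omega_i)$. So for $\nu\neq0$
\begin{equation}\label{coef}
c_1(\nu)=(-1)^{n-1}\frac{(2i\pi)^k}{k!}\sum_{d\in\zz-\{0\}}\sign(d)^{n-1}d^{k-1}e(dv_1)\,\one_{(v_2,\dots,v_n)+\zz^{n-1}}(\nu/d),
\end{equation}
which gives the formula for $\widehat c_1$. The last assertion follows by taking the coefficient of $w^k$ in the logarithm of (\ref{nar}) at $w+x(v)$.
\end{proof}

\section{The additive modular equation}\label{s3}

In this section $f$ is an $N$-periodic additive solution of weight $k\geq0$. Statements made for the indices $1,2$ hold for any two indices.

\subsection{Crossing a wall}\label{wall}

Write $x=(1,\tau,u)$ with $u\in\cc^{n-2}$. Fix $p\in\rr^\times$ and $\sigma\in\{\pm1\}^{n-2}$, and put $s=\sign(p)$. Take a vector whose imaginary part has signs $\sigma$ and whose coordinates have pairwise non-real ratios, and let $u_0$ be a large positive multiple of it. Let $W$ be the polydisc with centre $u_0$ and radius $2N(1+|p|)$, and let $U$ be a small disc centred at $p$. Then $U\times W$ meets no wall except $(1,2)$, and on it $\Im u$ and $\Im(u/\tau)$ have signs $\sigma$ and $s\sigma$.

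Call a function on $(U-\rr)\times W$ \emph{regular} if it differs from a holomorphic function on $U\times W$ by a constant on each side of the wall. Then $H=f_1+f_2$ is regular. If $k>0$ it extends holomorphically, by Euler's identity. As $f_1$ has periods $N\zz^{n-2}$ in $u$ and $f_2$ has periods $N\tau\zz^{n-2}$, we can isolate Fourier modes by averaging over both sets of periods.

For $j\neq l$, let $(\pi_lf)_j$ be the mean of the two constant Fourier terms of $f_j$ in $\omega_l/\omega_j$, taken on the upper and lower half-planes. Put $(\pi_lf)_l=0$. The operators $\pi_l$ are commuting projections. For $S\subset\{1,\dots,n\}$ put
$$f_S=\prod_{l\in S}(1-\pi_l)\prod_{l\notin S}\pi_l\,f,\qquad\text{so that}\qquad f=\sum_Sf_S.$$

\begin{lemma}\label{proj}
The tuple $f_S$ is an additive solution in the variables $\omega_i$, $i\in S$, completed by zeros.
\end{lemma}

\begin{proof}
It suffices to show that $\pi_lf$ is a solution in the variables other than $\omega_l$. Let $l\neq1,2$, and fix these variables near a point of the wall $(1,2)$ lying on no other wall. Choose $\omega_l$ large and away from the lines $\rr\omega_i$, and average $H$ over $\omega_l+\xi+\tau\eta$ with $\xi,\eta\in[0,N]$. The result is regular. It is the sum of the constant term of $f_1$ for the sign $\sigma_l$ and that of $f_2$ for the sign $s\sigma_l$. Now take the mean over $\sigma_l=\pm1$.
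\end{proof}

We call $f$ \emph{pure} if it is killed by all the $\pi_l$. This means that $c_j^\sigma(\nu)$ is odd in $\sigma_l$ whenever $\nu_l=0$. Each $f_S$ is pure in its own variables. The coefficients $c_j$ of $\pi_lf$ vanish, so $f$ and its pure part $f_{\{1,\dots,n\}}$ have the same $c_j$.

Let $A_\mu^\sigma(\tau)$ and $B_\mu^\sigma(\tau)$ be the coefficients of $e(\mu\cdot u)$ in $f_1(1,\tau,u)$ and $f_2(\tau,1,u)$, for $\Im u$ of signs $\sigma$. They are holomorphic on $\cc-\rr$ and have period $N$.

\begin{lemma}\label{res}
Let $\mu\neq0$. For each $l$, the products of $A^\sigma_\mu$ and $B^\sigma_\mu$ with $e(N\mu_l\tau)-1$ are entire. The functions $c_1(\cdot,\mu)$ and $c_2(\cdot,\mu)$ lie in $\mathcal S(\qq)$, and
\begin{align}
\widehat c_1(p,\mu)&=-2i\pi\sum_\sigma[\sigma]\Res_pA^\sigma_\mu&&(p\in\qq),\label{r0}\\
\Res_pA^\sigma_\mu&=p^{2-k}\Res_{1/p}B^{s\sigma}_{p\mu}&&(p\in\qq^\times),\label{r1}\\
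\widehat c_1(p,\mu)&=\kappa(p)^{-1}\,\widehat c_2(1/p,p\mu)&&(p\in\qq^\times).\label{r2}
\end{align}
\end{lemma}

\begin{proof}
The increment of $H$ under $u_l\mapsto u_l+N\tau$ is holomorphic across the wall and equals that of $f_1$. Its Fourier coefficient $(e(N\mu_l\tau)-1)A^\sigma_\mu$ is therefore holomorphic across $\rr^\times$, and at $0$ by periodicity. The same holds for $B^\sigma_\mu$. In particular the poles are simple, and $p$ can be a pole only if $\mu$ and $p\mu$ lie in $N^{-1}\zz^{n-2}$. The residue theorem gives, for $y\in N^{-1}\zz$,
$$c_1(y,\mu)=-\frac{2i\pi}N\sum_{p\bmod N}e(-yp)\sum_\sigma[\sigma]\Res_pA^\sigma_\mu.$$
Thus $c_1(\cdot,\mu)\in\mathcal S(\qq)$ and (\ref{r0}) holds.

For (\ref{r1}) we may assume that $\mu$ and $\mu'=p\mu$ lie in $N^{-1}\zz^{n-2}$, since otherwise both sides vanish. The average of $H(\tau,u_0+\xi+\tau\eta)e(-\mu\cdot\xi-\mu'\cdot\eta)$ over $\xi,\eta\in[0,N]^{n-2}$ is holomorphic at $\tau=p$. It equals
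$$A^\sigma_\mu(\tau)\,e(\mu\cdot u_0)\,J(\tau\mu-\mu')+\tau^{-k}B^{s\sigma}_{\mu'}(1/\tau)\,e(\mu'\cdot u_0/\tau)\,J(\mu'/\tau-\mu),$$
where $J(z)$ is the average of $e(z\cdot\eta)$. Since $J(0)=1$, the vanishing of the residue at $p$ is (\ref{r1}). Finally (\ref{r2}) follows from (\ref{r0}), (\ref{r1}) and $[s\sigma]=s^n[\sigma]$.
\end{proof}

\subsection{Boundary values and congruence invariance}

We use the following standard facts on hyperfunctions \cite{Kan}. A function holomorphic for $\Re z$ in an open set $O\subset\rr^d$ and $\Im z$ small in an open convex cone has a boundary value, which is a hyperfunction on $O$. The boundary value is linear in the function, unchanged when the cone shrinks, and compatible with real analytic multipliers and changes of coordinates. Hyperfunctions form a sheaf. A periodic hyperfunction is determined by its Fourier coefficients, and a periodic holomorphic function has the same coefficients as its boundary value.

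Let $\phi_j=\sum_\sigma[\sigma]\,b_\sigma(f_j)$, where $b_\sigma$ is the boundary value from the chamber $\sigma$ in the chart $\omega_j=1$. This periodic hyperfunction has Fourier coefficients $c_j(\nu)$. On $\{x\in\rr^n\mid\omega_j\neq0\}$ put
$$\Phi_j(x)=\sign(\omega_j)^n\,\omega_j^{-k}\,\phi_j\big((\omega_i/\omega_j)_{i\neq j}\big).$$

\begin{lemma}\label{glue}
On $(\rr^\times)^n$ the difference $\Phi_1-\Phi_2$ is locally constant. It is zero if $k>0$.
\end{lemma}

\begin{proof}
We work near a real point $(1,p,u^0)$ with non-zero coordinates. For $\sigma\in\{\pm1\}^{n-2}$ choose a real vector $\eta$ with signs $\sigma$ such that the slopes $\eta_l/u^0_l$ are distinct. Let $C$ be a narrow open convex cone around $(0,\eta)$. The wedge $\Im(\tau,u)\in C$ meets no wall except $(1,2)$. So the boundary values of $f_1+f_2$ from the two cones $C^\pm=C\cap\{\pm\Im\tau>0\}$ differ by a constant, which is zero if $k>0$. The wedge over $C^\pm$ lies in the chamber $(\pm1,\sigma)$ of $f_1$ and in the chamber $(\mp1,s\sigma)$ of $f_2$. Multiplying by $[\sigma]$ and summing, we find that $\phi_1(\tau,u)-s^n\tau^{-k}\phi_2(1/\tau,u/\tau)$ is constant, and zero if $k>0$.
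\end{proof}

Every point of $\rr^{n-1}$ has a translate by $N\zz^{n-1}$ outside a given finite union of affine hyperplanes. Hence a periodic hyperfunction which is locally constant off such a union is constant.

\begin{lemma}\label{cong}
The function $c_j$ is invariant under the principal congruence subgroup of level $N^2$ of $\SL_{n-1}(\zz)$. Hence, for $d\in\qq^\times$ and primitive $y\in\zz^{n-1}$, the number $c_j(dy)$ depends only on $d$ and on $y$ modulo $N^2$.
\end{lemma}

\begin{proof}
The group $\SL_n(\zz)$ acts on hyperfunctions defined off some finite union of hyperplanes of $\rr^n$, taken modulo those which are locally constant off such a union. By Lemma \ref{glue} all the $\Phi_j$ have the same class. This class is therefore fixed by every elementary matrix $\omega_i\mapsto\omega_i+N\omega_j$. For $n\geq3$ these matrices generate a group containing the principal congruence subgroup of level $N^2$, by the theorems of Tits \cite{Tits} and of Mennicke and Bass--Lazard--Serre \cite{Men,BLS}.

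Let $g\in\SL_{n-1}(\zz)$ be congruent to $1$ modulo $N^2$, acting on the coordinates other than $\omega_j$. Then $\phi_j\circ g-\phi_j$ is periodic and locally constant off finitely many hyperplanes, so it is constant. This proves the first assertion. The second holds because such $g$ act transitively on the primitive vectors in a class modulo $N^2$.
\end{proof}

\subsection{Determination of the Fourier coefficients}

\begin{proposition}\label{arith}
There is $\varphi\in\mathcal S(\qq^n)$ with $\widehat c_1=I(\varphi)$. If $N=1$ we can take for $\varphi$ a multiple of $\one_{\zz^n}$.
\end{proposition}

\begin{proof}
Put $M=N^2$. Functions on $\zz^d$ are extended by zero to $\qq^d$. We use two elementary remarks.

(A) Suppose that $h(gy)$, for integers $g\geq1$ and primitive $y\in\zz^d$, depends only on $g$ and on $y$ modulo $M$. Then $h(y)=\sum_{g\geq1}h_g(y/g)$ for $y\in\zz^d-\{0\}$, where the $h_g$ are $M$-periodic functions on $\zz^d$. Indeed, this identity defines $h_g$, by induction on $g$, on the classes containing a primitive vector, and we set $h_g=0$ on the other classes. The same holds if $h$ is defined only off a coordinate hyperplane.

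(B) The functions $y\mapsto\chi(ty)$ on $\qq$, for $\chi$ a primitive Dirichlet character and $t\in\qq_{>0}$, are linearly independent (compare \cite{SW}). To see this, take a relation. Multiplying $y$ by integers prime to all conductors, numerators and denominators involved separates the characters. For a single $\chi$, evaluate at $1/t$ for the largest $t$ which occurs. By counting, the functions $\chi(y/r)$ with $r\geq1$ and $r\,\mathrm{cond}(\chi)\mid M$ form a basis of the $M$-periodic functions on $\zz$.

\smallskip
\underline{First step: two representations.} For $l=(l_1,l_2)\in\qq^\times\times\qq$ and $Y\in\qq^{n-2}-\{0\}$ put
$$\rho(l,Y)=\kappa(l_1)^{-1}\,\widehat c_1(l_2/l_1,\,l_1Y/M),\qquad\mathcal T\psi(l,Y)=\sum_{t\in\qq_{>0}}\kappa(t)\,\psi(tl,Y/t).$$
By Lemma \ref{cong} and (A), $c_1(\nu)=\sum_dh_d(\nu/d)$, where $d$ runs over $N^{-1}\zz_{>0}$ and $h_d$ is $M$-periodic on $\zz^{n-1}$. Hence $\widehat c_1(p,\mu)=\sum_dd^{-1}\widehat h_d(dp,\mu/d)$. Define
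$$\psi_1(a,b,Y)=\frac{M}{a\,\kappa(a)}\,\widehat h_{a/M}(b/M,Y)\qquad(a\in N\zz_{>0}),$$
and extend $\psi_1$ by $\psi_1(-z)=\kappa(-1)\psi_1(z)$ and by zero elsewhere. The substitution $t=Md/|l_1|$ gives $\rho=\mathcal T\psi_1$. The function $\psi_1$ is supported on $\zz^n$ and is $M$-periodic in $(b,Y)$.

For $l_2\neq0$, relation (\ref{r2}) gives $\rho(l,Y)=\kappa(l_2)^{-1}\widehat c_2(l_1/l_2,l_2Y/M)$. So also $\rho=\mathcal T\psi_2$ for $l_1l_2\neq0$, with $\psi_2$ supported on $\zz^n$ and $M$-periodic in $(a,Y)$.

\smallskip
\underline{Second step: a third representation.} Fix a primitive $Y\in\zz^{n-2}$. Only integers $1/t$ contribute to $\mathcal T\psi_i(l,Y)$, so $\rho(\cdot,Y)$ is supported on $\zz^2$. Let $g\geq1$, and let $(a,b)$ and $(a',b')$ be coprime pairs which are congruent modulo $M$, with $aa'\neq0$. By the Chinese remainder theorem there is $b''\neq0$, prime to $aa'$, with $b''\equiv b\bmod M$. Using $\psi_1$, $\psi_2$ and $\psi_1$ in turn, we get
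$$\rho(ga,gb,Y)=\rho(ga,gb'',Y)=\rho(ga',gb'',Y)=\rho(ga',gb',Y).$$
By (A) we may therefore write $\rho(l,Y)=\sum_{g\geq1}\kappa(g)^{-1}\psi_3(l/g,gY)$. As $g$ and $Y$ vary this defines a function $\psi_3$ on $\zz^2\times(\zz^{n-2}-\{0\})$ which is $M$-periodic in $(a,b)$. Both $\rho$ and $\mathcal T\psi_3$ are multiplied by $\kappa(t)^{-1}$ under $(l,Y)\mapsto(tl,Y/t)$ for $t>0$. Hence $\rho=\mathcal T\psi_3$ for all $Y\neq0$.

\smallskip
\underline{Third step: comparison.} For $i=1,3$ write $\psi_i(a,b,Y)=\sum_{\chi,r}\beta^i_{\chi,r}(a,Y)\chi(b/r)$ in the basis (B). Put $\beta^i_\chi(a,Y)=\sum_r\kappa(r)\beta^i_{\chi,r}(ra,Y/r)$. Then
$$\rho(l,Y)=\sum_\chi\sum_{t>0}\kappa(t)\,\beta^i_\chi(tl_1,Y/t)\,\chi(tl_2).$$
By (B), $\beta^1_\chi=\beta^3_\chi$ for $a\neq0$ and $Y\neq0$. Both are supported on $M^{-1}\zz\times\zz^{n-2}$. The first is $M^2$-periodic in $Y$ and the second is $M$-periodic in $a$. So they are the restriction of some $\beta_\chi\in\mathcal S(\qq^{n-1})$, and $\rho=\mathcal T\psi$ with
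$$\psi(a,b,Y)=\sum_{\mathrm{cond}(\chi)\mid M}\beta_\chi(a,Y)\chi(b)\in\mathcal S(\qq^n).$$
Since $\rho(-z)=\kappa(-1)\rho(z)$, we obtain
$$\widehat c_1(p,\mu)=\rho(1,p,M\mu)=\frac12\sum_{d\in\qq^\times}\kappa(d)\,\psi(d,dp,M\mu/d),$$
which has the form $I(\varphi)$. If $M=1$ then $\psi$, and so $\varphi$, is a multiple of $\one_{\zz^n}$.
\end{proof}

\subsection{Proof of Theorem \ref{add}}

The next statement shows that the coefficients $c_1$ control $f$ without any growth assumption.

\begin{proposition}\label{van}
Suppose that $c_1(\nu)=0$ for all $\nu\neq0$. Then the same holds for every $c_j$. Moreover the $j$-th entry of the pure part of $f$ extends holomorphically to $\{\omega_j\neq0\}$, after subtraction of a locally constant function if $k=0$.
\end{proposition}

\begin{proof}
We may assume that $f$ is pure. By hypothesis $\phi_1$ is a constant $C$. If $k=0$, Lemma \ref{glue} shows that $\phi_j$ is locally constant off finitely many hyperplanes, hence constant. If $k>0$, it shows that $\phi_j=C\sign(t)^nt^{-k}$ off these hyperplanes, where $t=\omega_1/\omega_j$. Periodicity then forces $C=0$ and $\phi_j=0$.

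Let $\mu\neq0$. We claim that $A^\sigma_\mu$ is entire. Suppose first that $\sigma_l\mu_l<0$ for some $l$. Then there is a vector $\eta$ of signs $\sigma$ with $\mu\cdot\eta<-N|\mu_l|$. Computing Fourier coefficients on $\Im u=\eta$ gives $A^\sigma_{t\mu}=O(e^{2\pi t\mu\cdot\eta})$ on $|\Im\tau|=1$ as $t\to+\infty$. By the maximum principle, applied to the periodic entire function $(e(Nt\mu_l\tau)-1)A^\sigma_{t\mu}$, the residues of $A^\sigma_{t\mu}$ decay exponentially in $t$, uniformly in the pole. On the other hand, for $p\in\qq^\times$ and $t\in1+N|p|\zz_{\geq0}$, relation (\ref{r1}) and the periodicity of $B^{s\sigma}_{p\mu}$ give
$$\Res_{p/t}A^\sigma_{t\mu}=t^{k-2}\Res_pA^\sigma_\mu.$$
So $\Res_pA^\sigma_\mu=0$, and this holds for $p=0$ by periodicity. The remaining signs $\sigma$ differ from each other only at indices $l$ with $\mu_l=0$. By purity they contribute equal terms to (\ref{r0}), whose left side is zero. This proves the claim.

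The claim says that $c_1^\sigma(\nu)$ is independent of $\sigma_2$ when $\nu_l\neq0$ for some $l\neq2$. Applied to all pairs of indices, it shows that $c^\sigma_j(\nu)$ is independent of $\sigma$ if $\nu$ has two non-zero coordinates. If $\nu$ has exactly one, there is $l$ with $\nu_l=0$, as $n\geq3$. Then $c_j^\sigma(\nu)$ is both independent of $\sigma_l$ and odd in $\sigma_l$, so it vanishes. Finally $c_j^\sigma(0)=2^{1-n}[\sigma]c_j(0)$, which is zero if $k>0$. Apart from this term, $f_j$ is thus given by one Fourier series on all chambers. This series converges on their convex hull $\cc^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{add}]
The listed tuples are solutions, by Lemma \ref{eis}. Conversely let $f$ be a solution and write $\widehat c_1=I(\varphi)$. By (\ref{scale}) we may take $\varphi$ to be $\zz^n$-periodic. By Lemma \ref{eis} there is then a finite sum $\sum\lambda_vE_{k,v}$, with $v\in[0,1)^n$, having the same coefficients $c_1(y,\mu)$ as $f$ for $\mu\neq0$. The coefficients agree at all $\nu\neq0$, since both systems are invariant under a congruence subgroup, by Lemma \ref{cong} and (\ref{coef}).

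For $k=0$ we must remove the term $v=0$. If $n$ is odd its coefficients (\ref{coef}) vanish and we omit it. Let $n$ be even and put $E=E_{0,0}$. After subtracting the other terms from $f$, we may assume that $\Phi_1(f)-\lambda_0\Phi_1(E)$ is constant. By (\ref{nar}), the differential of $\sum_j(E_j-\varepsilon_{0,j}\log\omega_j)$ is holomorphic on $(\cc^\times)^n$. The proof of Lemma \ref{glue} is local, so it applies to these functions. By (\ref{eps}) the values of $\varepsilon_{0,j}$ on the chambers, weighted by $[\sigma]$, add up to $2$. Hence $\Phi_1(E)-\Phi_2(E)-2\log|t|$ is locally constant on $(\rr^\times)^n$, where $t=\omega_1/\omega_2$. So the periodic hyperfunction $\phi_2(f)-\lambda_0\phi_2(E)$ has $t$-derivative $2\lambda_0/t$ off the coordinate hyperplanes. This forces $\lambda_0=0$.

In all cases we are reduced to $c_1(\nu)=0$ for $\nu\neq0$. By Proposition \ref{van}, the pure part of $f$ is a sum of binary solutions and, if $k=0$, a locally constant tuple. The components $f_S$ with $\#S\leq2$ are binary. To the others we apply induction on $n$. It remains to note that, by (\ref{diff}) and periodicity, a tuple $E_{k,v}$ in $n-1$ variables equals $E_{k,(v,1)}-E_{k,(v,0)}$ in $n$ variables, up to a locally constant tuple if $k=0$.
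\end{proof}

\section{The multiplicative modular equation}\label{s4}

Let $F$ be an $N$-periodic solution and let $D_j$ be the divisor of $F_j$. Then $\sum_jD_j=0$ on $\cc\times\Omega$. We replace $N$ by a multiple whenever this is needed.

\subsection{Divisors of solutions}

For $x_0\in(\cc^\times)^n$, call \emph{primes} the irreducible monic polynomials in $\mathcal O_{x_0}[w]$. By Weierstrass preparation, they correspond to the irreducible germs of horizontal hypersurfaces at points $(w_0,x_0)$. The free abelian groups on the primes are the stalks of a sheaf $\PP$. The substitutions $T_i:w\mapsto w+\omega_i$ define a free action of $\zz^n$ on the primes, so each stalk is a free $\zz[T_1^{\pm1},\dots,T_n^{\pm1}]$-module. Put
$$\PP_S=\PP\Big/\sum_{i\in S}(1-T_i)\PP,\qquad\Delta_j=\prod_{l\neq j}(1-T_l),\qquad\Delta_{ij}=\prod_{l\neq i,j}(1-T_l),$$
and abbreviate $\PP_{\{j\}}$ and $\PP_{\{i,j\}}$ to $\PP_j$ and $\PP_{ij}$. Where $\omega_i/\omega_j\notin\rr$, the sections of $\PP_{ij}$ are the horizontal divisors invariant under $T_i$ and $T_j$. We call these \emph{doubly periodic}.

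Sections of $\PP_S$ satisfy the \emph{identity principle}: on a connected open set, a section which vanishes at one point vanishes everywhere. Indeed, represent a germ by primes in distinct orbits under the $T_i$, $i\in S$. The resultant of one of them with a translate of another is a non-zero holomorphic function on a fixed connected neighbourhood of $x_0$. So no cancellation occurs nearby.

Let $x_0\in\Omega_j$, and let $D$ be a $T_j$-invariant horizontal divisor near $\cc\times\{x_0\}$ with $\Delta_jD=0$. Define the height of a prime at $(w_0,x_0)$ as $\Im(w_0/\omega_j)$. Let $D^-$ be the part of $D$ below some height which $D$ avoids over $x_0$. Then $\Delta_jD^-=-\Delta_j(D-D^-)$ has bounded height, so it consists of finitely many $T_j$-orbits. It defines an element
$$P(D)\in\PP_j,$$
whose class modulo $\Delta_j\PP_j$ does not depend on the chosen height. The formulas for $P(D)$ below are understood modulo $\Delta_j\PP_j$. Put $\sigma_{ij}=\sign\Im(\omega_i/\omega_j)$.

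\begin{lemma}\label{inv}
\begin{itemize}
\item[(i)] If $P(D)=0$ then $D=0$.
\item[(ii)] If $D$ is the divisor of $\GG_j(w+x(v),x)$ then $P(D)=(-1)^n[w+x(v)]$.
\item[(iii)] The image of $P(D)$ in $\PP_{ij}$ is $\sigma_{ij}\Delta_{ij}D$.
\item[(iv)] The following are equivalent: $P(D)$ has image zero in $\PP_S$ for all $S\ni j$ with $\#S=3$; $P(D)\in\sum_{i\neq j}\Delta_{ij}\PP_j$; $D=\sum_{i\neq j}D_{(i)}$ with $D_{(i)}\in\PP_{ij}$. The $D_{(i)}$ are then unique.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $i\neq j$, $T_i$ shifts heights by a non-zero amount. So $\Delta_j$ is injective on divisors whose heights are bounded above, and on those whose heights are bounded below. If $\Delta_jD^-=\Delta_jQ$ with $Q\in\PP_j$, we get $D^-=Q$ and $D-D^-=-Q$.

(ii) Put $R_i=\sum_{t\geq0}T_i^t$ if $\sigma_{ij}=1$ and $R_i=-\sum_{t<0}T_i^t$ otherwise, so that $(1-T_i)R_i=1$. By the definition of $G_{n-2}$ we have $D^-=(-1)^n\prod_{i\neq j}R_i\,[w+x(v)]$, up to an element of $\PP_j$.

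(iii) If $D'$ is doubly periodic and is represented by $Q\in\PP_j$, then $D'^-=\sigma_{ij}R_iQ$ up to an element of $\PP_j$. Apply this to $D'=\Delta_{ij}D$, and note that $D'^--\Delta_{ij}D^-\in\PP_j$.

(iv) Choose a basis of the free module $\PP_j$, and let $\epsilon_i$ be the operator which sets $T_i=1$. Under the first condition, expand $P(D)=\prod_{i\neq j}(\epsilon_i+(1-\epsilon_i))P(D)$. The terms containing two operators $\epsilon_i$ vanish, and the image of $1-\epsilon_l$ is divisible by $1-T_l$. This gives the second condition, which clearly implies the first. The proof of (iii) shows that $P(D')=\sigma_{ij}\Delta_{ij}Q$ for doubly periodic $D'$. By (i), the second and third conditions are therefore equivalent. Uniqueness holds because $\Delta_{ij}D=\Delta_{ij}D_{(i)}$ and $\Delta_{ij}$ is injective on $\PP_{ij}$.
\end{proof}

The relation $\sum D_j=0$ gives $\Delta_jD_j=0$ and $\Delta_{ij}(D_i+D_j)=0$ over $\Omega$. As horizontal hypersurfaces project onto open sets, these identities hold over $\Omega_j$ and $\Omega_i\cap\Omega_j$ respectively. By Lemma \ref{inv}(iii), $P(D_i)$ and $P(D_j)$ have the same image in $\PP_{ij}$. So for $\#S\geq2$ the $P(D_j)$, $j\in S$, define a single section $Z_S$ of $\PP_S$ over $\Omega_S=\bigcup_{j\in S}\Omega_j$. For $j\in S$, its restriction to $\Omega_j$ is $N$-periodic.

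\begin{proposition}\label{rat}
If $\#S=3$ then $Z_S$ is a finite sum $\sum n_v[w+x(v)]$ with $v\in\qq^n$.
\end{proposition}

\begin{proof}
The set $\Omega_S$ contains $\Omega'$, whose complement has real codimension $2$. So it is connected. Near a general point, $Z_S=\sum_an_a[w+\beta_a(x)]$, where $n_a\neq0$ and the $\beta_a$ are holomorphic, homogeneous of degree $1$ and distinct modulo $\sum_{i\in S}\zz\omega_i$. Fix $l\in\{1,\dots,n\}$ and write $\partial_l=\partial/\partial\omega_l$. Second derivatives are unchanged when a linear form is added to $\beta_a$. The power sums
$$p_r=\sum_a|n_a|\,(\partial_l^2\beta_a)^r\qquad(r\geq1)$$
are locally sums of traces of meromorphic functions on the primes of $Z_S$. Hence they are well defined homogeneous meromorphic functions on $\Omega_S$.

Choose distinct $i,j\in S-\{l\}$. Fix the coordinates other than $\omega_l$ so that $\omega_j=1$, $\omega_i$ is positive and irrational, and no other ratio among them is real. For large $R$, the half-strip $\Re\omega_l>R$, $1<\Im\omega_l<2$ lies in $\Omega'$. By continuity from $\Omega_j$ and $\Omega_i$, the function $p_r$ has the incommensurable periods $N$ and $N\omega_i$ on this half-strip. So it is constant there, unless the half-strip lies in its polar set. Thus $\partial_lp_r$ vanishes on a dense subset of an open piece of the wall $(i,j)$, which is a real hypersurface. It follows that $\partial_lp_r=0$ identically.

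Therefore $\partial_l^3\beta_a=0$ for all $l$. So $\beta_a$ is a polynomial, and by homogeneity $\beta_a=x(v_a)$ with $v_a\in\cc^n$. By the identity principle this expression of $Z_S$ holds on all of $\Omega_S$. For $j\in S$ and $l\neq j$, periodicity shows that the substitution $v_j\mapsto v_j+Nv_l$ permutes the finitely many classes of the $v_a$ modulo $\zz^S$. So the $l$-th coordinate of each $v_a$ is rational. Two choices of $j$ cover all $l$.
\end{proof}

\begin{proposition}\label{red}
After division of $F$ by a finite product of solutions $(\GG_j(w+x(v),x)^{m_v})_j$, with $v\in\qq^n$ and $m_v\in\zz$, we have $D_j=\sum_{i\neq j}D_{ji}$. Here $D_{ji}=-D_{ij}$ is a doubly periodic divisor on $\cc\times\{\omega_i/\omega_j\notin\rr\}$, invariant under $\omega_l\mapsto\omega_l+N\omega_j$ for $l\neq j$ and under $\omega_l\mapsto\omega_l+N\omega_i$ for $l\neq i$.
\end{proposition}

\begin{proof}
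Work in the stalks at a point of $\Omega$, and let $Z_{\{j\}}$ be a representative of $P(D_j)$. Using a basis of $\PP$, identify $\PP_S$ with the elements not involving $T_i$ for $i\in S$. Then $P=\sum_{S\neq\emptyset}(-1)^{\#S-1}Z_S$ has image $Z_{\{j\}}$ in $\PP_j$, since the terms $S$ and $S\cup\{j\}$ cancel there when $j\notin S\neq\emptyset$. Let $(-1)^n\sum m_v[w+x(v)]$ be the part of $P$ supported on primes $w+x(v)$ with $v\in\qq^n$, and divide $F$ by the corresponding product. By Lemma \ref{inv}(ii) and Proposition \ref{rat}, all $Z_S$ with $\#S=3$ now vanish at our point, hence everywhere.

Lemma \ref{inv}(iv) gives the decomposition $D_j=\sum D_{ji}$ over $\Omega_j$. By uniqueness each $D_{ji}$ is $N$-periodic, and $D_{ji}=-D_{ij}$ over $\Omega_i\cap\Omega_j$. So $D_{ji}$ is defined over $\Omega_i\cup\Omega_j$. Fix a half-plane for $\omega_i/\omega_j$, and for $l\neq i,j$ write $\omega_l=\xi_l\omega_j+\eta_l\omega_i$ with $\xi_l,\eta_l$ real. Then $\Omega_i\cup\Omega_j$ is the connected set on which all $\xi_l\neq0$ or all $\eta_l\neq0$. Where all $\xi_l,\eta_l>0$, the divisor $D_{ji}$ is invariant under the addition of $N$ to any of these coordinates, so it extends periodically to all $\xi_l,\eta_l$. By the identity principle the extension agrees with $D_{ji}$ and has the stated invariance.
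\end{proof}

\subsection{Doubly periodic divisors and binary solutions}

From now on $N\geq2$ is fixed and we put $\omega_0=Nw$, so that $F_j$ has period $N\omega_j$ in every other variable.

\begin{lemma}\label{split}
Every holomorphic function $g$ on $\cc-\rr$ can be written $h_1(\tau)+h_2(1/\tau)$, with $h_1,h_2$ holomorphic on $\cc-\rr$ and of period $N$.
\end{lemma}

\begin{proof}
The maps $a:\tau\mapsto\tau+N$ and $b:\tau\mapsto\tau/(N\tau+1)$ freely generate a group $\Pi$ which acts freely and properly on each half-plane $\mathbb H$. The quotient is an open Riemann surface, so $H^1(\Pi,\mathcal O(\mathbb H))=0$. The cocycle with values $0$ at $a$ and $g\circ b-g$ at $b$ is therefore the coboundary of some $h_1$. Then $h_1$ is invariant under $a$, and $g-h_1$ under $b$.
\end{proof}

\begin{proposition}\label{bin}
In Proposition \ref{red}, there is a binary solution $(\Theta_1,\Theta_2,1,\dots,1)$ such that $\Theta_1$ has divisor $D_{12}$.
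\end{proposition}

\begin{proof}
Take $\omega_1=1$, $\tau=\omega_2$, $y=(\omega_0,\omega_3,\dots,\omega_n)$ and $\Lambda=N\zz^{n-1}$, with dual lattice $\Lambda^*$. The divisor $D_{12}$ is invariant under translation of $y$ by $\Lambda+\tau\Lambda$. We use the theorem that a divisor with zero Chern class on a Stein manifold is principal \cite[\S7.4]{Hor}.

\smallskip
\underline{First step: theta functions.} This is the Appell--Humbert normalisation with a parameter. The Chern class of $D_{12}$ on $\cc^{n-1}/(\Lambda+\tau\Lambda)$ is an integral alternating form $c$ of type $(1,1)$, so $c(\tau\ell,\tau\ell')=|\tau|^2c(\ell,\ell')$ for $\ell,\ell'\in\Lambda$. Both values of $c$ are locally constant in $\tau$, hence zero. So $D_{12}$ is principal on $(\cc-\rr)\times\cc^{n-1}/\Lambda$, say the divisor of $\Theta_1$. For $\ell$ in a basis of $\Lambda$ we have
$$\Theta_1(\tau,y+\tau\ell)=e(b_\ell\cdot y+s_\ell)\,\Theta_1(\tau,y),$$
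with $b_\ell\in\Lambda^*$ locally constant and $s_\ell$ holomorphic and $\Lambda$-periodic. As translations commute, the Fourier coefficients of the $s_\ell$ satisfy $(e(\tau\mu\cdot\ell')-1)s_{\ell,\mu}=(e(\tau\mu\cdot\ell)-1)s_{\ell',\mu}$ for $\mu\neq0$. Put $h_\mu=s_{\ell,\mu}/(e(\tau\mu\cdot\ell)-1)$ for any $\ell$ with $\mu\cdot\ell\neq0$. The denominators are bounded away from zero, locally uniformly in $\tau$, so $h=\sum_{\mu\neq0}h_\mu e(\mu\cdot y)$ converges. Dividing $\Theta_1$ by $e(h)$, we may assume that the $s_\ell$ depend only on $\tau$.

By Fourier expansion, such a $\Theta_1$ is unique on each half-plane up to a factor $e(\mu\cdot y+t(\tau))$ with $\mu\in\Lambda^*$. In particular $\Theta_1(\tau+N,y)/\Theta_1(\tau,y)$ is such a factor, and comparing multipliers gives
\begin{equation}\label{mon}
s_\ell(\tau+N)-s_\ell(\tau)\in(\mu\cdot\ell)\tau+\zz.
\end{equation}

Construct $\Theta_2$ with divisor $-D_{12}$ in the same way in the chart $\omega_2=1$, and view both functions as homogeneous of degree $0$. Then $\Theta_1\Theta_2=e(g)$ with $g$ holomorphic. The second $y$-derivatives of $g$ have periods $\Lambda+\tau\Lambda$, so they are constant in $y$. Thus
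$$g=\frac{Q(y)+\beta(\tau)\cdot y}{\tau}+g_0(\tau),\qquad2Q(y,\ell)=b_\ell\cdot y,\qquad s_\ell\in\tau Q(\ell)+\beta(\tau)\cdot\ell+\zz,$$
where the quadratic form $Q$ is constant on each half-plane. By (\ref{mon}), $\beta''$ has period $N$.

\smallskip
\underline{Second step: $\beta$ is affine.} Take $p,\sigma,U$ as in section \ref{wall}, and let $X$ be the set of $y$ for which $\Im(\omega_3,\dots,\omega_n)$ has signs $\sigma$. The divisor $\sum_{i\geq3}D_{1i}$ is defined on $U\times X/\Lambda$. Over the upper half of $U$ it is the divisor of $F_1/\Theta_1$, so its Chern class vanishes, and it is the divisor of a function $R_1$. The same argument in the chart $\omega_2=1$ gives a function $R_2$. On the two sides of the wall we then have
$$F_1=\Theta_1R_1\,e(\mu_\pm\cdot y+h_1),\qquad F_2=\Theta_2R_2\,e(\mu'_\pm\cdot y/\tau+h_2),$$
where $\mu_\pm,\mu'_\pm\in\Lambda^*$ and $h_1,h_2$ have periods $\Lambda$ and $\tau\Lambda$ respectively. The function $R_1R_2F_3\cdots F_n$ is meromorphic across the wall. Its divisor is horizontal and contained in the wall, hence zero. By (c), the function $g+\mu_\pm\cdot y+\mu'_\pm\cdot y/\tau+h_1+h_2$ is therefore regular.

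Average it over $y+\xi+\tau\eta$ with $\xi,\eta\in[0,N]^{n-1}$. This turns $h_1$ and $h_2$ into functions of $\tau$. The quadratic terms of the average show that $Q$ is the same on both half-planes. The linear terms then show that $\beta+\mu_\pm\tau+\mu'_\pm$ is holomorphic at $p$. So $\beta''$ is holomorphic on $\cc^\times$, and entire by periodicity. Exchanging the indices $1$ and $2$ replaces $\beta(\tau)$ by $\tau\beta(1/\tau)$, so $\tau^{-3}\beta''(1/\tau)$ is entire as well. Hence $\beta''=0$. After multiplying $\Theta_1$ by $e(\mu_\pm\cdot y)$ and $\Theta_2$ by $e(\mu'_\pm\cdot y/\tau)$, for one choice of $p$ and $\sigma$, we may assume that $\beta$ is a single affine function on $\cc$.

\smallskip
\underline{Third step: normalisation.} Now $s_\ell$ is affine, so $\mu=0$ in (\ref{mon}) and $\Theta_1(\tau+N,y)=e(t(\tau))\Theta_1(\tau,y)$. On a half-plane the equation $h(\tau+N)-h(\tau)=t(\tau)$ has a holomorphic solution, since the punctured disc is Stein. Dividing by $e(h)$ makes $\Theta_1$ periodic in $\tau$, and we treat $\Theta_2$ likewise. This changes only $g_0$. By Lemma \ref{split} we may then arrange $g_0=0$. The product $\Theta_1\Theta_2$ is now holomorphic and non-vanishing for $\omega_1\omega_2\neq0$.
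\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
The displayed products are solutions by (\ref{nar}) and Lemma \ref{eis}. Conversely, by Propositions \ref{red} and \ref{bin}, we may assume that the $F_j$ have no zeros or poles. Then
$$F_j=e\Big(f_j+\sum_{0\leq l\leq n,\ l\neq j}b_{jl}\,\omega_l/\omega_j\Big),$$
where $f_j$ is holomorphic with period $N\omega_j$ in each $\omega_l$, and $b_{jl}\in N^{-1}\zz$ depends only on the chamber. Averaging at the wall $(1,2)$ as in the last proof shows that $b_{1l}+b_{2l}/\tau$ is holomorphic across it for $l\neq1,2$. So $b_{1l}$ takes the same value on both sides. Hence $b_{j0}$ is constant, and for $l\geq1$ the number $b_{jl}$ depends only on the sign of $\Im(\omega_l/\omega_j)$. The factor $e(b_{j0}\omega_0/\omega_j)$, placed in the $j$-th entry, is a binary solution. For $l\geq1$, write $b_{jl}\tau=h_1(\tau)+h_2(1/\tau)$ by Lemma \ref{split}, where now $\tau=\omega_l/\omega_j$. Then $e(b_{jl}\tau-h_1(\tau))$ and $e(-h_2(1/\tau))$ are the entries $j$ and $l$ of a binary solution. Dividing by these, we may assume that all $b_{jl}$ vanish.

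Now $f=(0,f_1,\dots,f_n)$ is an additive solution of weight $0$ in the $n+1$ variables $\omega_0,\dots,\omega_n$. Decompose it as $\sum f_S$. If $0\in S$ and $\#S\geq3$, the entry of $f_S$ with index $0$ vanishes, so Proposition \ref{van} applies. Thus, up to a locally constant function, the $j$-th entry is holomorphic on $\{\omega_j\neq0\}$. The same holds for $S=\{0,j\}$, because $f_j$ is entire in $\omega_0$, and $f_{\{0\}}=0$. These components contribute binary solutions and locally constant factors. The sum of the other components is an additive solution of weight $0$ in $\omega_1,\dots,\omega_n$, and Theorem \ref{add} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Binary solutions, locally constant tuples and solutions in fewer variables have $c_1(\nu)=0$ for $\nu\neq0$. By Lemma \ref{proj} and Proposition \ref{van}, they span all solutions with this property. For $N=1$, Proposition \ref{arith} and Lemma \ref{cong} show that away from $0$ the function $c_1$ is a multiple of the one given by (\ref{coef}) with $v=0$, that is, of
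$$\nu\mapsto\big(1+(-1)^{n+k}\big)\sum_{d\geq1,\ d\mid\nu}d^{k-1}.$$
This vanishes if $n+k$ is odd. If $k=0$ and $n$ is even, the proof of Theorem \ref{add} shows that the multiple is zero. In the remaining cases $E_{k,0}$ realises a non-zero multiple.

(ii) Apply the proof of Theorem \ref{main} to the quotient, which has no zeros or poles. The corrections made there are functions of two variables, so the components $f_S$ with $0\notin S$ and $\#S\geq3$ are $1$-periodic. By the proof of (i) for $k=0$, Proposition \ref{van} applies to each of them.
\end{proof}

\section{Application to geometric families}\label{s5}

\begin{proof}[Proof of Theorem \ref{fam}]
Complete $\abar$ to an independent $n$-tuple and apply Theorem \ref{main}. Using $G_r(-z;-\underline\tau)=G_r(z;\underline\tau)^{-1}$, we obtain a decomposition
\begin{equation}\label{dec}
F_{\abar}=C\,e^{E}\prod_{i=1}^{n-1}\vartheta_i\prod_{v\in V}G_{n-2}\Big(\frac{w+x(v)}{x(\gamma)};\tau_1,\dots,\tau_{n-1}\Big)^{m_v}.
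\end{equation}
Here $C$ is locally constant, $E$ is an entry of a linear combination of the $E_{0,v}$ with $v\in K_0$, and $\vartheta_i$ is meromorphic on $\cc\times\{\tau_i\notin\rr\}$ with doubly periodic divisor. For the $j$-th face of the $n$-tuple, that is, the family obtained by omitting $a_j$, we have $\gamma=\pm(-1)^j\alpha_j$ with a sign independent of $j$. So the exponents $m_v$ in (\ref{dec}) are the same for the $n$ faces.

Any two families $\abar$ are linked by a chain in which consecutive terms are faces of one independent $n$-tuple. Indeed, for general $b_1,\dots,b_{n-1}$ the tuples $(a_i,\dots,a_{n-1},b_1,\dots,b_i)$ link $\abar$ to $(b_1,\dots,b_{n-1})$.

\smallskip
\underline{First step: the function $m$.} For $v\in V$, let $m_{\abar}(v)$ be the sum of the $m_{v'}$ over $v'\in v+\zz\gamma+\sum\zz\alpha_i$. Take $\delta\in L$ with all $a_i(\delta)>0$, and consider the hyperplanes $w+x(v+t\delta)=0$ over the chamber where all $\Im\tau_i>0$. Only finitely many of them occur in the divisor of a function of lower order. Indeed, the component of the domain of $H_i$ which contains this chamber has a point with $x(\delta)=0$, and over that point they all meet. Since $n\geq3$, the $\vartheta_i$ are of lower order. So, for $t$ large and sufficiently divisible, the multiplicity of this hyperplane in $F_{\abar}$ is $(-1)^nm_{\abar}(v)$.

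Thus $m_{\abar}$ depends only on $F_{\abar}$, and it is unaffected by non-vanishing holomorphic factors and by factors of lower order. For $G_{\abar}(v)$ it is $\one_{v+L}$, which proves the uniqueness of $m$. By the linking property, $m=m_{\abar}$ is independent of $\abar$. It is invariant under each $\gamma$, hence under $L$, and its support is finite modulo $L$. Dividing the family by $\prod G_{\abar}(v)^{m(v)}$, we may assume that $m=0$. By (\ref{diff}), the last product in (\ref{dec}) is then a product of functions $G_{n-3}^{\pm1}$, so it is of lower order.

\smallskip
\underline{Second step: the hyperfunction of $E$.} We claim that $\phi(E)=\sum[\sigma]b_\sigma(E)$ depends only on $F_{\abar}$, up to an additive constant. Compare (\ref{dec}) with a second decomposition, involving $E'$. A change of positive dual family acts by $\tau_i\mapsto r_i\tau_i+t_i$ with $r_i\in\qq_{>0}$ and $t_i\in\qq$. By (\ref{dist}) and periodicity, we may write both Gamma products with the same parameters $M\tau_i$, where $M$ is so divisible that $Mx(\alpha_i)$ is a period in $w$ of the divisors of both functions $\vartheta_i$. The divisor of the quotient of the two Gamma products is then a sum of doubly periodic divisors. By Lemma \ref{inv}(ii) and (iv), its system of exponents lies in $\sum_i\Delta_{ij}\PP_j$, where $j$ is the index of $\gamma$. By (\ref{diff}) this quotient is a product of functions $\theta^{\pm1}$ with parameters $M\tau_i$.

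Hence, up to a locally constant factor, $e^{E-E'}=\prod\vartheta_i''$, with $\vartheta''_i$ of the same kind as $\vartheta_i$. By the uniqueness in Lemma \ref{inv}(iv), no $\vartheta_i''$ has zeros or poles. So $E-E'$ is the sum of a locally constant function and of functions holomorphic on the sets $\{\tau_i\notin\rr\}$. Each of the latter extends across a wall, so it contributes zero to $\phi$. This proves the claim.

\smallskip
\underline{Third step: the function $\lambda$.} Fix one $n$-tuple. By Lemma \ref{eis}, the additive solution in its decomposition has $\widehat c_1=I(\varphi)$, where $\varphi$ is $\zz^n$-periodic and $\varphi(0)=0$. Choose an integer $t\geq1$ with $tL\subset\zz^n$. By (\ref{scale}) with $k=0$ we may replace $\varphi$ by $\varphi(t\,\cdot)$, which is $L$-periodic and vanishes at $0$. By Lemma \ref{eis} again, the logarithms of the factors of (\ref{mod}) at $w=0$ form, for $v\neq0$, an additive solution with $\widehat c_1=\pm I(\one_{v+L})$. So there is a function $\lambda$ such that, after division of the whole family by $\prod G_{\abar}(v)(0,x)^{\lambda(v)}$, we have $\widehat c_1=0$ for our $n$-tuple. By Lemma \ref{cong}, $\phi(E)$ is then constant on its first face.

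By Proposition \ref{van}, this property passes from one face of an $n$-tuple to the others. By the second step and the linking property, it holds for every $\abar$. Lemma \ref{proj} and Proposition \ref{van} now show that each $E$ is the sum of a locally constant function and of functions which extend holomorphically across a wall. So $e^E$ is of lower order, as are all the other factors of (\ref{dec}).
\end{proof}

\end{document}
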